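\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\demo}{{\sc Proof. }}
\def\qed{\hspace*{\fill} $\square$\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cre}{{\rm Cr}}
\newcommand{\jon}{{\rm J}}
\newcommand{\pgl}{{\rm PGL}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\sc Generators of the de Jonqui\`eres group\\[3pt]
and automorphisms of the ground field}
\footnotetext{2020 {\it Mathematics Subject Classification}: 14E07, 14E05, 13D02.}
\end{center}
\begin{center}
Claude\\
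Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Pan and Simis says that, for $n\geq 3$ and over an uncountable
field, the Cremona maps of $\PP^n$ that stabilize a general line through a
given point cannot be generated without using uncountably many maps of degree
at least $d$, whatever $d$ may be. We give a short proof in which the degree of
a map serves only to count its coefficients. We also prove directly the results
of the same authors on explicit generators and on base ideals for $n=3$.
\end{abstract}

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero and write
$\cre(\PP^n)$ for the group of birational self-maps of $\PP^n=\PP^n_k$.
By the Noether--Castelnuovo theorem, the linear maps and the standard quadratic
map generate $\cre(\PP^2)$ (see \cite[Chap.~8]{Alb}). Hudson \cite{Hu} and Pan
\cite{Pa} showed that for $n\geq 3$ the situation is different: no set of maps
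of bounded degree generates $\cre(\PP^n)$, and if $k$ is uncountable then
uncountably many nonlinear generators are needed. Accounts can be found in
\cite{Ca} and \cite{De}.

Pan and Simis \cite{PS} took up the same question for the de Jonqui\`eres group
$\jon_o(1;\PP^n)$ of maps preserving the family of lines through a point $o$.
The maps that stabilize a general such line form a subgroup $\pgl(2,K)$, where
$K=k(\PP^{n-1})$. Their main theorem \cite[Theorem 2.3]{PS} amounts to the
following.

\begin{quote}\em
Let $k$ be uncountable, $n\geq 3$ and $d\geq 2$. If the group generated by a
set $\mathcal{G}_0\subset\jon_o(1;\PP^n)$ contains $\pgl(2,K)$, then
uncountably many members of $\mathcal{G}_0$ have degree at least $d$.
\end{quote}

The known arguments for statements of this kind start from the observation of
Hudson and Pan that a hypersurface contracted by a product is birational to a
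hypersurface contracted by one of the factors \cite[Lemma 4]{Pa}. They then
have two tasks. One is to produce many birational types of contracted
hypersurfaces. The other is to find a numerical invariant of these types, bound
it in terms of the degree of the contracting map, and show that it takes large
values. In \cite{PS} the first task is handled with canonically polarized
hypersurfaces and their moduli, and the second with a computation of the
Jacobian and the Castelnuovo--Harris bound on the geometric genus. (The cones
contracted there are ruled, so their own geometric genus is zero; it is the
base of the cone that has to be measured.) Invariants of the base are also used
in Frumkin's genus of a map of threefolds, as presented by Lamy \cite{La}, and
in the work of Blanc, Lamy and Zimmermann \cite{BLZ} and of Floris \cite{Fl},
who rely on the covering gonality.

We keep the observation of Hudson and Pan, along with their idea of contracting
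a cone, and dispense with the second task. To a finite set $T\subset k$
containing $1,\dots,9$ we attach the map
\[
(x_1,\dots,x_n)\mapsto
\Bigl(x_1,\dots,x_{n-1},\,\bigl(x_2^2-{\textstyle\prod_{t\in T}}(x_1-t)\bigr)x_n\Bigr).
\]
By letting the automorphisms of $k$ act, we show that in any factorization of
this map all of $T$ is algebraic over the coefficients of {\em one} factor.
The theorem follows by giving $T$ more algebraically independent elements than
a map of degree less than $d$ has coefficients. No estimate is needed for the
degree or the genus of a contracted hypersurface, nor for the degree of an
inverse map. The geometry involved is L\"uroth's theorem and the classical
uniqueness of the hyperelliptic pencil, which we reprove. Fields of definition
have been used before as an obstruction to generation, for instance to show
that Cremona groups are not finitely generated \cite[Proposition 3.6]{Ca} and,
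over non-closed fields, in \cite{BH}. We have not seen them used to exclude all
maps of bounded degree at once.

There are three sections. The first fixes the terminology and introduces the
maps above. The second proves the theorem, for arbitrary
$\mathcal{G}_0\subset\cre(\PP^n)$ and with the cardinality of $k$ in place of
``uncountably many''. The whole proof consists of Lemma~\ref{finite},
Proposition~\ref{factor} and Theorem~\ref{main}. The remainder is independent
of it and treats the theorems of \cite{PS} that are special to $n=3$. At the
end of the second section we obtain their explicit generators without the
classification of quadratic maps of $\PP^3$. In the third we obtain their
homological characterization directly from the Koszul complex.

\section{A family of maps of de Jonqui\`eres type}

A Cremona map is written $(f_0:\dots:f_n)$, with forms $f_i$ of one degree and
without common factor; this is the {\em degree} of the map. Let
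$o=(0:\dots:0:1)$ and let $\pi:\PP^n\dashrightarrow\PP^{n-1}$ be the projection
from $o$. The group $\jon_o(1;\PP^n)$ consists of the maps $\fF\in\cre(\PP^n)$
such that $\pi\circ\fF=\rho(\fF)\circ\pi$ for some
$\rho(\fF)\in\cre(\PP^{n-1})$. Those for which $\rho(\fF)$ is linear form the
group $\jon_o(n-1;\PP^n)$ of maps preserving the family of hyperplanes
through~$o$. In the affine chart $x_0=1$ we have $K=k(x_1,\dots,x_{n-1})$, and
the kernel of the homomorphism $\rho$ is given by the $K$-automorphisms of
$K(x_n)$. Thus it is the group $\pgl(2,K)$ of M\"obius transformations of $x_n$.

An irreducible hypersurface $W\subset\PP^n$ is {\em exceptional} for a Cremona
map if the map is not a local isomorphism at the generic point of $W$.
A Cremona map restricts to an isomorphism between dense open sets, so it has
only finitely many exceptional hypersurfaces. It carries every other
irreducible hypersurface birationally onto a hypersurface.

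From now on $n\geq 3$.

\begin{Definition}\rm
A subset $T\subset k$ is {\em admissible} if it is finite and contains
$1,2,\dots,9$. For such a set we put $p_T(x)=\prod_{t\in T}(x-t)$, we let
$V_T\subset\PP^n$ be the irreducible hypersurface with affine equation
$x_2^2=p_T(x_1)$, and we define
\[
\fF_T:(x_1,\dots,x_n)\mapsto\bigl(x_1,\dots,x_{n-1},\,(x_2^2-p_T(x_1))\,x_n\bigr).
\]
\end{Definition}

As $n\geq 3$, the map $\fF_T$ lies in $\pgl(2,K)$. It sends the affine part of
$V_T$ into $V_T\cap\{x_n=0\}$, which has smaller dimension, so $V_T$ is
exceptional for $\fF_T$.

The next fact is classical (cf.\ \cite[IV.5.3]{Ha}). We ask for nine points
because they allow a very quick proof.

\begin{Lemma}\label{finite}
Given an admissible $T$, there are only finitely many admissible $T'$ such that
$V_{T'}$ is birational to $V_T$ over $k$.
\end{Lemma}
\demo
Let $C_T$ be the smooth projective model of the curve $y^2=p_T(x)$. The branch
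set $B_T$ of the double cover $x:C_T\to\PP^1$ is $T$ or $T\cup\{\infty\}$.
So $C_T$ has positive genus, and by L\"uroth's theorem every rational map from
an affine space to $C_T$ is constant. Now $V_T$ is birational to
$C_T\times\Aff^{n-2}$. A birational map
$C_T\times\Aff^{n-2}\dashrightarrow C_{T'}\times\Aff^{n-2}$ and its inverse
must therefore respect the fibers of the first projections, and they induce an
isomorphism $C_T\simeq C_{T'}$.

Hence $C_T$ carries a function $u=a(x)+b(x)y$ of degree $2$ with branch set
$B_{T'}$, where $a,b\in k(x)$. Suppose $b\neq 0$. The function
$2b(x)y=u(x,y)-u(x,-y)$ has degree at most $4$, so it has at most $8$ zeros and
poles altogether. But it has odd order at each of the nine points
$(1,0),\dots,(9,0)$, because there $y$ has order $1$ and functions of $x$ have
even order. So $b=0$. Then $a$ is a M\"obius transformation and
$B_{T'}=a(B_T)$. As $a$ is determined by the points
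$a^{-1}(1),a^{-1}(2),a^{-1}(3)$ of $B_T$, there are finitely many possibilities
for $T'$.
\qed

\section{Generating sets of the de Jonqui\`eres group}

An automorphism $\sigma$ of the field $k$ acts on subvarieties of $\PP^n$ and
on rational maps through the coefficients of their equations; we write
$W^\sigma$ and $\fG^\sigma$ for the results. This action respects composition
of maps, exceptional hypersurfaces and birational equivalence over $k$.
If $T$ is admissible then so is $\sigma(T)$, and $V_T^\sigma=V_{\sigma(T)}$.

Given a subfield $k_1\subset k$, call $\fG\in\cre(\PP^n)$ {\em $k_1$-invariant}
if $\fG^\sigma=\fG$ for all $\sigma\in\aut(k/k_1)$. If the coefficients of $\fG$
lie in $k_1$, then both $\fG$ and $\fG^{-1}$ are $k_1$-invariant.

\begin{Proposition}\label{factor}
Let $T$ be admissible. Every factorization $\fF_T=\fG_r\circ\dots\circ\fG_1$ in
$\cre(\PP^n)$ has a factor $\fG$ with the following property: whenever $\fG$ is
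$k_1$-invariant, all elements of $T$ are algebraic over $k_1$.
\end{Proposition}
\demo
The first step is that of Hudson and Pan. Apply $\fG_1,\fG_2,\dots$ in turn to
$V_T$, for as long as the hypersurface obtained is not exceptional for the next
factor. The process cannot pass through all $r$ factors, since $\fF_T$ would
then be a local isomorphism at the generic point of $V_T$. So some factor $\fG$
has an exceptional hypersurface $W$ birational to $V_T$.

Let $\fG$ be $k_1$-invariant. For every $\sigma\in\aut(k/k_1)$, the hypersurface
$W^\sigma$ is exceptional for $\fG^\sigma=\fG$ and is birational to
$V_{\sigma(T)}$. Since $\fG$ has finitely many exceptional hypersurfaces,
Lemma~\ref{finite} shows that there are only finitely many sets $\sigma(T)$.
So each $t\in T$ has a finite orbit under $\aut(k/k_1)$.

This forces $t$ to be algebraic over $k_1$. Otherwise $t$ belongs to a
transcendence basis of $k/k_1$. The substitution $t\mapsto t+1$, fixing $k_1$
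and the rest of the basis, then extends to an automorphism of the algebraically
closed field $k$, under which $t$ has infinite orbit.
\qed

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $k$ be uncountable, $n\geq 3$ and $d\geq 2$. Let
$\mathcal{G}_0\subset\cre(\PP^n)$ generate a group that contains $\pgl(2,K)$.
Then $\mathcal{G}_0$ has at least $|k|$ members of degree $\geq d$;
in particular, it has uncountably many.
\end{Theorem}
\demo
Suppose it has fewer. Choose defining forms for each of them, and let $k_0$ be
the field generated by all the coefficients. Then $|k_0|<|k|$, so $k$ has
infinite transcendence degree over $k_0$. Each remaining member of
$\mathcal{G}_0$ is given by at most $N=(n+1)\binom{n+d}{n}$ coefficients.
Hence every $\fG\in\mathcal{G}_0\cup\mathcal{G}_0^{-1}$ is $k_1$-invariant for
some field $k_1\supset k_0$, depending on $\fG$, of transcendence degree at most
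$N$ over $k_0$.

Choose an admissible $T$ containing $N+1$ elements algebraically independent
over $k_0$. Then $T$ is algebraic over none of these fields $k_1$.
By Proposition~\ref{factor}, the map $\fF_T\in\pgl(2,K)$ is not a product of
members of $\mathcal{G}_0\cup\mathcal{G}_0^{-1}$, a contradiction.
\qed

We end the section with explicit generators for $n=3$. As in \cite{PS}, they
come from the kernel and the image of $\rho$. Let $\pgl(4,k)_o$ be the group of
linear maps fixing $o$. In affine coordinates, put
\[
\mathfrak{T}_3=(1/x_1,\,1/x_2,\,x_3),\qquad
\mathfrak{I}=(x_1,\,x_2,\,1/x_3),\qquad
\mathfrak{D}_\alpha=(x_1,\,x_2,\,\alpha x_3)\quad(\alpha\in K^*).
\]
Thus $\mathfrak{T}_3$ is the cubic involution
$(x_0x_1x_2:x_0^2x_2:x_0^2x_1:x_1x_2x_3)$ and $\mathfrak{I}$ is a quadratic
involution. If $\alpha$ is a polynomial, $\mathfrak{D}_\alpha$ has degree
$\deg\alpha+1$. The following contains \cite[Theorems 2.5 and 2.7]{PS}, with one
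quadratic involution in place of seven.

\begin{Theorem}\label{generation}
The group $\jon_o(1;\PP^3)$ is generated by $\pgl(4,k)_o$, the involutions
$\mathfrak{T}_3$ and $\mathfrak{I}$, and the maps $\mathfrak{D}_\alpha$ with
$\alpha\in k[x_1,x_2]$ of degree $\geq 2$. In particular, $\mathfrak{T}_3$ and
$\jon_o(2;\PP^3)$ generate it.
\end{Theorem}
\demo
Let $\Gamma\subset\jon_o(1;\PP^3)$ be the subgroup generated by the listed maps.
Every $\alpha\in K^*$ is a quotient of two polynomials of degree $\geq 2$, so
$\Gamma$ contains every $\mathfrak{D}_\alpha$. Conjugating the linear map
$x_3\mapsto x_3+1$ by these gives all the translations $x_3\mapsto x_3+\alpha$.
Dilations, translations and the inversion $\mathfrak{I}$ generate $\pgl(2,K)$,
so $\Gamma\supset\ker\rho$. Moreover, $\rho(\Gamma)$ contains $\pgl(3,k)$ and the
standard quadratic map $\rho(\mathfrak{T}_3)$, so $\rho(\Gamma)=\cre(\PP^2)$ by
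the Noether--Castelnuovo theorem. Hence $\Gamma=\jon_o(1;\PP^3)$. Finally, all
the listed maps other than $\mathfrak{T}_3$ lie in $\jon_o(2;\PP^3)$.
\qed

\section{De Jonqui\`eres ideals in dimension three}

Let $S=k[x_0,x_1,x_2,x_3]$, $P=(x_0,x_1,x_2)$ and
\[
\mathcal{K}=\begin{pmatrix}0&x_2&-x_1\\-x_2&0&x_0\\x_1&-x_0&0\end{pmatrix}.
\]
By exactness of the Koszul complex, the rows (or the columns) of $\mathcal{K}$
generate the syzygies of $x_0,x_1,x_2$, and the vectors killed by $\mathcal{K}$
on either side are the multiples of $(x_0,x_1,x_2)$. We write $J^{\rm un}$ for
the intersection of the primary components of least codimension of an ideal
$J$, and call $J$ {\em unmixed} if $J=J^{\rm un}$.

The next statement contains \cite[Theorem 3.6]{PS} and holds over any field.
We normalize $\psi$ as is done there; after that, no ranks or minors of $\phi$
have to be computed.

\begin{Theorem}\label{homological}
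Let $d\geq 2$. For a homogeneous ideal $J\subset S$ of codimension $\geq 2$,
conditions {\rm (a)} and {\rm (b)} are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $J$ has a minimal graded free resolution
\[
0\to S(-d-2)\stackrel{\psi}{\lar}S(-d-1)^3\oplus S(-2d+1)
\stackrel{\phi}{\lar}S(-d)^4\to J\to 0,
\]
and $J$ is not unmixed in case $d=2$.
\item[{\rm (b)}] After a linear change of variables, $J=(qx_0,qx_1,qx_2,f)$,
where $q$ and $f=q_0x_0+q_1x_1+q_2x_2$ are relatively prime forms of degrees
$d-1$ and $d$.
\end{enumerate}
When they hold, $P$ is the only associated prime of $S/J$ of codimension $3$,
one has $J^{\rm un}=(q,f)$, and in suitable bases
\[
\psi=\begin{pmatrix}x_0\\x_1\\x_2\\0\end{pmatrix},\qquad
\phi=\left(\begin{array}{ccc|c}
&&&-q_0\\ &\mathcal{K}&&-q_1\\ &&&-q_2\\ \hline 0&0&0&q
\end{array}\right).
\]
\end{Theorem}
\demo
Assume (b). Since $q,f$ are relatively prime and $f\in P$, we have $qP:f=(q)$
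and $J:q=P$. By the first equality, every syzygy of $qx_0,qx_1,qx_2,f$ becomes a
Koszul syzygy after subtracting a multiple of the last column of the displayed
matrix $\phi$. A vector in $\ker\phi$ has last coordinate zero, so it is a
multiple of $\psi$. This gives the resolution, which is minimal because
$d\geq 2$. The second equality gives an exact sequence
\[
0\to (S/P)(-d+1)\stackrel{q}{\lar}S/J\lar S/(q,f)\to 0 .
\]
The complete intersection $(q,f)$ is unmixed of codimension $2$. So $P$ is the
only associated prime of $S/J$ of codimension $\geq 3$, and
$J^{\rm un}=(q,f)\neq J$. This proves (a) and the final assertions.

Assume (a). By degrees and minimality, the nonzero entries of $\psi$ are linear,
and the last entry is zero if $d\geq 3$. Let $Q$ be the ideal they generate.
Up to a shift, $S/Q={\rm Ext}^3_S(S/J,S)$, so $Q$ has codimension at least $3$.
Equality is clear if $d\geq 3$. If $d=2$, then $S/J$ has an associated prime
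$\mathfrak{p}$ of codimension $\geq 3$. By the Auslander--Buchsbaum formula, this
codimension is the projective dimension of $(S/J)_{\mathfrak{p}}$. Hence it is
$3$ and $\psi$ does not split at $\mathfrak{p}$, that is, $Q\subset\mathfrak{p}$.
So $Q$ has codimension $3$ in all cases. Changing variables and bases, we may
assume $\psi=(x_0,x_1,x_2,0)^t$.

Since $\phi\psi=0$, the first three columns of $\phi$ form a matrix
$A\mathcal{K}$, where $A$ is a constant $4\times 3$ matrix, nonzero by
minimality. Let $\mathbf{g}$ be the row of the four generators of $J$. Then
$\mathbf{g}A\mathcal{K}=0$, so $\mathbf{g}A=q\cdot(x_0,x_1,x_2)$ for a form $q$ of
degree $d-1$. Here $q\neq 0$, because the generators are linearly independent
over $k$. Complete $qx_0,qx_1,qx_2$ to a basis of $J_d$ by a form $f$. It is
prime to $q$, since $J$ has codimension $\geq 2$. The syzygies of this basis are
generated in degrees $\leq 2d-1$, and some generating syzygy involves $f$.
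So $hf\in qP$ for a nonzero form $h$ of degree $\leq d-1$. As $q$ divides $h$,
the form $h$ is a scalar multiple of $q$, and therefore $f\in P$.
\qed

Two Cremona maps are {\em linearly equivalent} if they differ by linear
automorphisms of source and target. The {\em base ideal} of a map is the ideal
generated by its defining forms. We recover \cite[Theorem 3.7]{PS}.

\begin{Corollary}
A Cremona map of $\PP^3$ of degree $d\geq 2$ is linearly equivalent to a member
of $\jon_o(2;\PP^3)$ if and only if its base ideal satisfies condition {\rm (a)}
of {\rm Theorem~\ref{homological}}.
\end{Corollary}
\demo
If (a) holds then so does (b), and the map is linearly equivalent to
$(qx_0:qx_1:qx_2:f)$, which lies in $\ker\rho\subset\jon_o(2;\PP^3)$.
Conversely, a member of $\jon_o(2;\PP^3)$ lies in $\ker\rho$ after composition
with a linear map. It then has the form $(qx_0:qx_1:qx_2:f)$ with $q,f$
relatively prime. In the chart $x_0=1$, the fraction $f/q$ is a M\"obius function
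of $x_3$ over $K$, and it is in lowest terms by Gauss's lemma. So $f$ has degree
at most $1<d$ in $x_3$. Hence $f\in P$ and (b) holds.
\qed

\begin{thebibliography}{99}

\bibitem{Alb} M. Alberich-Carrami\~nana, {\em Geometry of the Plane Cremona Maps},
Lecture Notes in Math. {\bf 1769}, Springer, 2002.

\bibitem{BH} J. Blanc and I. Hed\'en, The group of Cremona transformations
generated by linear maps and the standard involution,
Ann. Inst. Fourier {\bf 65} (2015), 2641--2680.

\bibitem{BLZ} J. Blanc, S. Lamy and S. Zimmermann, Quotients of
higher-dimensional Cremona groups, Acta Math. {\bf 226} (2021), 211--318.

\bibitem{Ca} S. Cantat, The Cremona group, in Proc. Sympos. Pure Math.
{\bf 97.1}, Amer. Math. Soc., 2018.

\bibitem{De} J. D\'eserti, {\em The Cremona Group and Its Subgroups},
arXiv:1902.03262.

\bibitem{Fl} E. Floris, Remarks on the group of birational selfmaps of a conic
fibration, arXiv:2602.12946.

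\bibitem{Ha} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in Math.
{\bf 52}, Springer, 1977.

\bibitem{Hu} H. P. Hudson, {\em Cremona Transformations in Plane and Space},
Cambridge University Press, 1927.

\bibitem{La} S. Lamy, On the genus of birational maps between 3-folds,
arXiv:1305.2482.

\bibitem{Pa} I. Pan, Une remarque sur la g\'en\'eration du groupe de Cremona,
Bol. Soc. Brasil. Mat. {\bf 30} (1999), 95--98.

\bibitem{PS} I. Pan and A. Simis, Cremona maps of de Jonqui\`eres type,
arXiv:1403.1197. Statement numbers and comments refer to the arXiv text.

\end{thebibliography}

\end{document}
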